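\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\q}{\mathfrak q}
\newcommand{\G}{\mathcal G}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
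\newcommand{\cor}{\operatorname{cor}}

\begin{document}
\title{On the cohomology of wildly ramified twisted group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\begin{quote}
\begin{center}{\bf Abstract}\end{center}
Let $L/K$ be a totally ramified Galois extension of local fields of residue characteristic $p$ whose group $G$ is a $p$-group, and let $T$ be the valuation ring of $L$. We show that $\Ext^\ast_{T\wr G}(T,T)=H^\ast(G,T)$ is determined by the ramification numbers, for all such extensions with group $G$, if and only if $G$ is cyclic or elementary abelian. The cyclic case is due to Sen. In the elementary abelian case we give a closed formula for the cohomology of every fractional ideal in every degree. For arbitrary $G$, the same calculation yields a sharp upper bound. Already for some groups of order $p^3$, even the ramification filtration fails to determine the dimension of the tangent space to the deformations of the action.
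\end{quote}
\end{small}

\begin{footnotesize}
\parskip0ex
\tableofcontents
\end{footnotesize}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Outline}

Let $K$ be a field, complete under a discrete valuation, with valuation ring $S$, uniformizer $\pi$ and perfect residue field $k$ of characteristic $p>0$. Let $L/K$ be a totally ramified Galois extension with group $G$ of order $g=p^n>1$. Let $T\subseteq L$ be the valuation ring and $\q$ its maximal ideal. The fractional ideals $\q^a$ are modules over the twisted group ring $T\wr G$, and
\[
\Ext^i_{T\wr G}(\q^{a'},\q^{a'+a})\;\cong\;H^i(G,\q^a)\;.
\]
We decide for which groups $G$ these $S$-modules are determined by the ramification numbers, and we calculate them for those groups.

The valuation of $L$ is a norm on the cochain complex $C^\ast(G,L)$. We split such a normed complex into complexes with two terms, called bars. Each bar contributes one cyclic summand to the cohomology of each ideal. Out of the ramification numbers alone we build a normed complex $D$ whose bars can be listed. If $G$ is elementary abelian, explicit cochains and their cup products give an equivalence from $D$ to $C^\ast(G,L)$.

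For arbitrary $G$, we let $L/K$ degenerate to a purely inseparable extension. The degenerate complex is again equivalent to $D$, which gives an upper bound.

Finally, we enlarge a given extension by a highly ramified central step. The first new bar then measures the order of the pole needed to split the class of this step. If $G$ is neither cyclic nor elementary abelian, this pole order can be changed without changing the ramification numbers.

\subsection{Motivation}

In the tame case, $T$ is projective over $T\wr G$, by the theorem of {\sc Speiser} and {\sc Noether}. In the wild case, {\sc K\"unzer} {\bf\cite[\rm\S0.2]{Ku04}} proposed to investigate the homological properties of this module, as an approach to those of the Galois module $T$ over $SG$. His paper measures $T\wr G$ by its colength in a maximal order, which for a faithful action depends only on the degree and the different. We ask how much of the homological algebra is governed by ramification in a similar way.

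The same groups occur in geometry. If $K=k((\pi))$, then $H^1(G,\Der_kT)$ is the tangent space of the functor of deformations of the action of $G$ on $T$, and $H^2(G,\Der_kT)$ receives its obstructions {\bf\cite{BM00}}. Here $\Der_kT$ is isomorphic to the different.

\subsection{Known results}

For cyclic $G$, {\sc Sen} expressed $H^1(G,T)$ in terms of the ramification numbers {\bf\cite{Sen69}}. Together with periodicity and the trace, this gives all degrees. Further results concern particular groups or particular ramification.
\begin{itemize}
\item {\sc Ullom} and {\sc K\"ock} studied and characterized the cohomologically trivial ideals {\bf\cite{U69}}, {\bf\cite{Koe04}}.
\item {\sc K\"unzer} and {\sc Weber} described the Wedderburn embedding and the cohomology ring for $G=C_p$ {\bf\cite{KW05}}.
\item The dimension of $H^1(G,\Der_kT)$ was calculated by {\sc Bertin} and {\sc M\'ezard} for cyclic groups {\bf\cite{BM00}}, and by {\sc Cornelissen} and {\sc Kato} for weak ramification {\bf\cite{CK03}}. {\sc Kontogeorgis} treated the elementary abelian steps of the ramification filtration and obtained estimates in general {\bf\cite{Ko07}}. See also {\bf\cite{KK12}}.
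\item {\sc Byott} and {\sc Elder} showed that the ramification numbers do not determine the Galois module structure of ideals, already for $G=C_2\times C_2$ {\bf\cite{BE02}}.
\end{itemize}
We know of no earlier formula that covers all degrees and all ramification for a noncyclic group. In view of the last item, it is not obvious that one should exist.

\subsection{Results}

Let $b_0\le\dots\le b_{n-1}$ and $u_0\le\dots\le u_{n-1}$ be the lower and the upper ramification numbers, counted with multiplicity, and let $w_j:=p^ju_j$. For integers $s\le s'$ and $a$, we write
\[
S_a(s,s')\;:=\;S/\pi^\ell S\;,\qquad \ell:=\#\{x\in[s+1,s']\;|\;x\equiv a\bmod g\}\;.
\]
For $j\in[0,n-1]$, define $\mu_{i,j}$ by $\sum_{i\ge0}\mu_{i,j}X^i=X(1-X^2)^{-1}(1-X)^{j+1-n}$.

{\bf Theorem} (\ref{ThEA}). {\it If $G$ is elementary abelian, then for all $i\ge1$ and $a\in\Z$, the $S$-module $H^i(G,\q^a)$ is isomorphic to}
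\begin{equation}\tag{$\ast$}
\bigoplus_{j\in[0,n-1]}\Bigg(\bigoplus_{\substack{m\in[1,g]\\ v_p(m)=j}}S_a(m,\,m+w_j)^{\mu_{i,j}}\;\oplus\bigoplus_{\substack{m\in[1,g]\\ v_p(m)>j}}S_a\big(m-(p-1)w_j,\,m\big)^{\mu_{i-1,j}}\Bigg).
\end{equation}

The field $K$ may have either characteristic, and $p=2$ is allowed. A tame part can be added (\ref{RemTame}). The formula also gives the Betti numbers of $\q^a$ over $SG$ (\ref{CorBetti}).

{\bf Theorem} (\ref{ThNot}, \ref{ThIff}). {\it For a nontrivial finite $p$-group $G$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] The group $G$ is cyclic or elementary abelian.
\item[\rm(ii)] For every $K$, all modules $H^i(G,\q^a)$ depend only on the ramification numbers of $L/K$.
\item[\rm(iii)] For every $K$, the module $H^1(G,T)$ depends only on the ramification numbers of $L/K$.
\end{itemize}
If $G$ maps onto $C_{p^2}\times C_{p^2}$, onto $Q_8$, or onto the nonabelian group of order $p^3$ and exponent $p$, then not even the ramification filtration of $G$ determines $H^1(G,T)$.}

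For the remaining groups, the following still holds.

{\bf Theorem} (\ref{ThOne}, \ref{ThBound}). {\it Let $G$ be any $p$-group. There are integers $r_j\in[b_j,w_j]$ such that
\[
H^1(G,\q^a)\;\cong\;\bigoplus_{m\in[1,g-1]}S_a(m,\,m+r_{v_p(m)})
\]
for all $a$. For all $i\ge1$, we have
\[
\frac1g\sum_{a\in[1,g]}l\big(H^i(G,\q^a)\big)\;\le\;\frac{p-1}{p}\sum_{j\in[0,n-1]}\binom{i+n-j-2}{i-1}\,u_j\;,
\]
with equality for all $i$ if and only if $G$ is elementary abelian.}

There is a corresponding bound for each single ideal (\ref{ThBound}). Beyond the cyclic and the elementary abelian groups, we obtain only this bound in degrees $\ge2$. Our counterexamples exist in characteristic $p$, and in characteristic $0$ when the absolute ramification index is large (\ref{RemZero}). We make no claim about a fixed $p$-adic base field.

\subsection{Origin of the methods}

The use of almost invariant elements goes back to {\sc Sen}. Bars are borrowed from persistent homology {\bf\cite{Ba94}}, {\bf\cite{UZ16}}. The cochain $\Theta$ in (\ref{PropModel}) is a form of {\sc Kudo}'s transgression. The basis in (\ref{LemNewton}) comes from a $p$-ordering in the sense of {\sc Bhargava} {\bf\cite{Bh97}}, and the degeneration in \S4 is modelled on {\sc May}'s spectral sequence {\bf\cite{Ma66}}. The approximate additivity of the norm is taken from the theory of fields of norms {\bf\cite{Wi83}}. For $\nu=0$, the extensions in (\ref{LemRankTwo}) are among {\sc Elder}'s one-dimensional extensions {\bf\cite{E09}}. The special role of cube roots of unity for $Q_8$ was observed, for a different purpose, by {\sc Elder} and {\sc Hooper} {\bf\cite{EH07}}.

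\subsection{Conventions}

\begin{footnotesize}
\begin{itemize}
\item[(i)] Groups act on the left. Cochains are inhomogeneous, so $(dx)(\sigma)=\sigma x-x$ for $x\in L$.
\item[(ii)] Intervals $[s,s']$ consist of integers. The $p$-adic valuation on $\Z$ is $v_p$.
\item[(iii)] The length of an $S$-module $M$ is $l(M)$.
\item[(iv)] Standard facts on ramification groups are taken from {\bf\cite[\rm ch.\ IV]{Se68}}.
\item[(v)] A statement in italics is followed by its proof in roman type.
\end{itemize}
\end{footnotesize}

\section{Normed}

\subsection{Ramification numbers}

\begin{Notation}\label{NotRam}\upshape
Let $v$ be the valuation of $L$, and let $t\in L$ have $v(t)=1$. So $v(\pi)=g$. The associated graded rings are $\gr L=k[t^{\pm1}]$ and $\gr K=k[t^{\pm g}]$, and $G$ acts trivially on $\gr L$.

The {\it depth} of $\sigma\in G$ is $b(\sigma):=v(\sigma t/t-1)\ge1$. We have $v(\sigma x-x)\ge v(x)+b(\sigma)$, with equality if $p\nmid v(x)$. Refine the ramification filtration to a chain
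\[
G=H_0>H_1>\dots>H_n=1
\]
with steps of index $p$, and choose $\sigma_j\in H_j\setminus H_{j+1}$. All elements of $H_j\setminus H_{j+1}$ have depth $b_j$. The upper numbers are given by $u_0=b_0$ and $u_{j+1}-u_j=(b_{j+1}-b_j)/p^{j+1}$. Hence
\[
w_{j+1}\;=\;pw_j+b_{j+1}-b_j\;\ge\;pw_j\;.
\]
For $m\in[0,g-1]$ with $p$-adic digits $m_j$, let
\[
w(m)\;:=\;\sum_{s\in[1,m]}b_{v_p(s)}\;=\;\sum_jm_jw_j\;.
\]
The second equality holds for $m=p^j$ by the recursion. In general, cut $[1,m]$ into $m_j$ blocks of length $p^j$ for each $j$, beginning with the largest $j$. The different of $L/K$ is $\q^\delta$, where $\delta=g-1+w(g-1)$.
\end{Notation}

\subsection{Bars}

\begin{Definition}\upshape
A {\it normed space} is a finite dimensional $K$-vector space $V$ with an ultrametric valuation $v:V\to\Z\cup\{\infty\}$ that is finite outside $0$ and satisfies $v(\kappa x)=v(\kappa)+v(x)$ for $\kappa\in K$. Let $F^aV:=\{x\;|\;v(x)\ge a\}$. A family $(x_s)$ is {\it orthogonal} if $v(\sum\kappa_sx_s)=\min v(\kappa_sx_s)$ for all $\kappa_s\in K$. For instance, vectors whose valuations are distinct modulo $g$ are orthogonal. A tensor product is normed by declaring products of orthogonal bases orthogonal, valuations being added.

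A {\it normed complex} is a complex of normed spaces with $v(dx)\ge v(x)$. A {\it bar} of degree $i$ from $s$ to $s'$ is a normed complex $Kx\to K\,dx$ in degrees $i-1$ and $i$, with $v(x)=s$ and $v(dx)=s'$. Its {\it length} is $s'-s$. The cohomology of its subcomplex $F^a$ is $S_a(s,s')$, concentrated in degree $i$.
\end{Definition}

\begin{Lemma}\label{LemCompare}
Suppose that a chain map $D\to C$ of normed complexes does not decrease valuations and induces an isomorphism $H^\ast(\gr D)\to H^\ast(\gr C)$. Then $H^\ast(F^aD)\cong H^\ast(F^aC)$ for all $a$.

\upshape
Let $Y$ be the cone. Since $\gr Y$ is acyclic, so is $F^aY/F^{a+g}Y=F^aY/\pi F^aY$. Thus $\pi$ acts surjectively on the finitely generated modules $H^i(F^aY)$, and these vanish.
\end{Lemma}

\begin{Lemma}\label{LemTensor}
Let $Kx\to K\,dx$ be a bar of length $r$. Let $C$ be a normed complex with $v(dy)\ge v(y)+r$ for all $y$. Then their tensor product is the orthogonal direct sum of the bars $K(x\otimes y)\to K\,d(x\otimes y)$, where $y$ runs through a homogeneous orthogonal basis of $C$. These bars have length $r$.

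\upshape
We have $d(x\otimes y)=dx\otimes y\pm x\otimes dy$ and $v(x\otimes dy)\ge v(dx\otimes y)$. So replacing each $dx\otimes y$ by $d(x\otimes y)$ turns an orthogonal basis into an orthogonal basis with the same valuations.
\end{Lemma}

\subsection{The model}

\begin{Definition}\label{DefD}\upshape
For $j\in[0,n-1]$, let $D_j$ be the normed complex with orthogonal basis
\[
e(m,\epsilon,c)\;,\qquad \epsilon\in\{0,1\},\quad c\ge0,\quad m\in[\epsilon,\epsilon+p-1]\;,
\]
where $e(m,\epsilon,c)$ has degree $\epsilon+2c$ and valuation $(m+pc)p^j+(\epsilon+pc)w_j$. The differential is given by
\[
e(m,0,c)\mapsto e(m,1,c)\quad\text{for }m\in[1,p-1],\qquad e(p,1,c)\mapsto e(0,0,c+1),
\]
and by zero on the other basis vectors. Let $D:=D_0\otimes_K\dots\otimes_KD_{n-1}$.
\end{Definition}

\begin{Lemma}\label{LemD}
Let $i\ge1$. Then
\[
\frac1g\sum_{a\in[1,g]}l\big(H^i(F^aD)\big)\;=\;\frac{p-1}{p}\sum_{j}\binom{i+n-j-2}{i-1}\,u_j\;.
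\]
If all $u_j$ are integers, then $H^i(F^aD)$ is isomorphic to the module $(\ast)$.

\upshape
We have $D_j=K\oplus\bar D_j$, where $\bar D_j$ consists of $p-1$ bars of length $w_j$ in each odd degree and one bar of length $(p-1)w_j$ in each positive even degree. Therefore
\[
D\;=\;K\oplus\bigoplus_j\bar D_j\otimes D_{>j}\;,\qquad D_{>j}:=D_{j+1}\otimes\dots\otimes D_{n-1}\;.
\]
The differential of $D_{>j}$ raises valuations by at least $pw_j$. By (\ref{LemTensor}), the bars of $D$ are obtained by shifting the bars of $\bar D_j$ by the degree and the valuation of a basis vector of $D_{>j}$.

Sort these basis vectors into packets according to the tuple $(\epsilon_l,c_l)_{l>j}$. Each packet has $p^{n-j-1}$ members, and the packets are counted by degree by $(1-X)^{j+1-n}$. So in degree $i$, the odd bars of $\bar D_j$ yield $(p-1)p^{n-j-1}\mu_{i,j}$ bars, and the even ones yield $p^{n-j-1}\mu_{i-1,j}$ bars. Now $\sum_{a\in[1,g]}l(S_a(s,s'))=s'-s$ and $\mu_{i,j}+\mu_{i-1,j}=\binom{i+n-j-2}{i-1}$. This gives the first assertion.

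Suppose that $p^l$ divides $w_l$ for all $l$. Then the valuations in a packet run through $p^{j+1}\Z/g\Z$. Modulo $p^{j+1}$, the odd bars of $\bar D_j$ start at $mp^j$ with $m\in[1,p-1]$, and the even bars end at $0$. This gives $(\ast)$.
\end{Lemma}

We need to compare $D$ with two kinds of complexes. The following notion covers both.

\begin{Definition}\label{DefAmitsur}\upshape
For the rest of this section, $L/K$ may be any totally ramified extension of degree $g$, possibly inseparable. Its {\it Amitsur complex} is the cosimplicial ring $A$ with $A^i:=L^{\otimes_K(i+1)}$. For $x\in L$, let $x_{(l)}$ be the tensor with $x$ in position $l\in[0,i]$ and $1$ elsewhere. So $dx=x_{(1)}-x_{(0)}$. The cup product multiplies the last factor of its first argument with the first factor of its second argument.

Let $\G$ be a finite group scheme over $k$. A {\it norm of type $\G$} on $A$ consists of submultiplicative norms on the $A^i$, equal to $v$ on $A^0$ and not decreased by the cosimplicial operators, together with an isomorphism of graded cosimplicial rings
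\[
\gr A\;\cong\;k[t^{\pm1}]\otimes_kC^\ast(\G,k)\;.
\]
Then $H^\ast(\gr A)=k[t^{\pm1}]\otimes_kH^\ast(\G,k)$ as rings.

If $L/K$ is Galois, we identify $A^i=C^i(G,L)$ by letting $x_{(l)}$ be the function $(\rho_1,\dots,\rho_i)\mapsto\rho_1\cdots\rho_l\,x$. The minimum of $v$ on the values of a cochain is a norm of type $G$, and $F^aA=C^\ast(G,\q^a)$.
\end{Definition}

\begin{Notation}\upshape
Let $\Phi(X,Y):=\big((X+Y)^p-X^p-Y^p\big)/p\in\Z[X,Y]$. It satisfies
\begin{equation}\tag{$\ast\ast$}
\Phi(Z+X,Y)-\Phi(Z,X+Y)+\Phi(Z,X)\;=\;\Phi(X,Y)\;.
\end{equation}
For an additive character $\theta$ of $\G$, let $\beta\theta\in H^2(\G,k)$ be the class of $(\sigma,\rho)\mapsto\Phi(\theta(\sigma),\theta(\rho))$. Up to sign, this is the Bockstein. It is additive in $\theta$, and $\beta(\kappa\theta)=\kappa^p\beta\theta$ for $\kappa\in k$. If $p=2$, then $\beta\theta=\theta^2$.

We call additive characters $\theta_0,\dots,\theta_{n-1}$ a {\it free system} if the products $\prod_j\theta_j^{\epsilon_j}(\beta\theta_j)^{c_j}$, with $\epsilon_j\in\{0,1\}$ and $c_j\ge0$, form a basis of $H^\ast(\G,k)$.
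\end{Notation}

\begin{Proposition}\label{PropModel}
Let $A$ carry a norm of type $\G$. Suppose given $\tau_0,\dots,\tau_{n-1}\in L$ such that $\tau_j$ has leading term $t^{p^j}$ and $d\tau_j$ has leading term $t^{p^j+w_j}\theta_j$, where $(\theta_j)_j$ is a free system. Then $H^\ast(F^aA)\cong H^\ast(F^aD)$ for all $a$.

\upshape
Fix $j$, and write $\tau$, $\theta$, $w$ for $\tau_j$, $\theta_j$, $w_j$. Let
\[
\Theta:=\Phi(\tau_{(0)},\,\tau_{(1)}-\tau_{(0)})\in A^1,\qquad B:=d\Theta\in A^2 .
\]
By $(\ast\ast)$, we have $B=\Phi(\tau_{(1)}-\tau_{(0)},\,\tau_{(2)}-\tau_{(1)})$. Since $w>0$ and $\Phi(X,Y)\equiv X^{p-1}Y$ modulo $Y^2$, the classes in $H^\ast(\gr A)$ are as follows, for $m\in[1,p-1]$:
\[
[d(\tau^m)]=m\,t^{mp^j+w}\,\theta\;,\qquad[\Theta]=t^{p^{j+1}+w}\,\theta\;,\qquad[B]=t^{p^{j+1}+pw}\,\beta\theta\;.
\]
Let $B^c$ denote the cup power. Define a $K$-linear map $D_j\to A$ by
\[
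e(m,0,c)\mapsto\tau^m\cup B^c,\qquad e(m,1,c)\mapsto d(\tau^m)\cup B^c\;\;(m<p),\qquad e(p,1,c)\mapsto\Theta\cup B^c .
\]
This is a chain map that does not decrease valuations. Taking the cup product of these maps in the order of the index $j$, we obtain a chain map $D\to A$ with the same property.

The differential of $\gr D$ is zero. A basis vector $e=\bigotimes_je(m_j,\epsilon_j,c_j)$ is sent to a nonzero scalar multiple of
\[
t^{v(e)}\prod_j\theta_j^{\epsilon_j}(\beta\theta_j)^{c_j}\;\in\;H^\ast(\gr A)\;.
\]
Fix $(\epsilon_j,c_j)_j$. Then $v(e)$ is a constant plus $\sum_jm_jp^j$, where each $m_j$ runs through $p$ consecutive integers. So $v(e)$ runs through the residues modulo $g$ exactly once. Hence a $\gr K$-basis of $\gr D$ is sent to a $\gr K$-basis of $H^\ast(\gr A)$, and (\ref{LemCompare}) applies.
\end{Proposition}

\section{One-dimensional}

\subsection{A Newton basis}

We return to the Galois extension $L/K$. For $m\in[0,g-1]$ with digits $m_j$, let
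\[
\rho_m:=\sigma_0^{m_0}\sigma_1^{m_1}\cdots\sigma_{n-1}^{m_{n-1}}\;,\qquad P_m(X):=\prod_{l\in[0,m-1]}(X-\rho_lt)\;.
\]
The $\rho_m$ are the elements of $G$, and $\rho_0=1$.

\begin{Lemma}\label{LemNewton}
The functions $\phi_m:\sigma\mapsto t^{-m-w(m)}P_m(\sigma t)$, for $m\in[0,g-1]$, form a $T$-basis of $C^1(G,T)$.

\upshape
If $j=v_p(m'-l)$, then $\rho_l^{-1}\rho_{m'}\in H_j\setminus H_{j+1}$, so $v(\rho_{m'}t-\rho_lt)=1+b_j$. For $m'\ge m$, it follows that
\[
v\big(P_m(\rho_{m'}t)\big)\;=\;m+\sum_{s\in[m'-m+1,m']}b_{v_p(s)}\;.
\]
Among $m$ consecutive integers, at least $\lfloor m/p^j\rfloor$ are divisible by $p^j$, and $b_j$ is nondecreasing in $j$. So this valuation is at least $m+w(m)$, with equality for $m'=m$. For $m'<m$, we have $P_m(\rho_{m'}t)=0$. Thus the matrix $(\phi_m(\rho_{m'}))$ is triangular over $T$ with units on the diagonal.
\end{Lemma}

\begin{Lemma}\label{LemExpand}
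Let $x\in L$ have valuation $p^j$, where $j<n$, and write $dx=\sum_{m\ge1}x_m\phi_m$ with $x_m\in L$. Then $v(x_m)=p^j+w_j$ for $m=p^j$, and $v(x_m)>p^j+w_j$ for $m>p^j$.

\upshape
Write $x=f(t)$ with $f\in K[X]$ of degree less than $g$. Newton interpolation gives $f=\sum_m\Delta_m(x)P_m$, where $\Delta_m(x)$ is the divided difference of $f$ at $\rho_0t,\dots,\rho_mt$. Since $\sigma x=f(\sigma t)$ and $\Delta_0(x)=x$, we get $x_m=t^{m+w(m)}\Delta_m(x)$.

For $s\ge m$, the element $\Delta_m(t^s)$ is the complete symmetric polynomial of degree $s-m$ in $\rho_0t,\dots,\rho_mt$; for $s<m$, it is zero. So $v(\Delta_m(t^s))\ge s-m$ and $\Delta_m(t^m)=1$. The $t^s$ with $s\in[0,g-1]$ are orthogonal. Hence $v(\Delta_m(x))\ge v(x)-m$, with equality for $m=v(x)$. Finally, $w(m)$ is strictly increasing in $m$.
\end{Lemma}

\begin{quote}\begin{footnotesize}
\begin{Remark}\upshape
The proof shows that the $\Delta_m$ form a $T$-basis of $\End_ST$, and that the $t^{m+w(m)}\Delta_m$ form a $T$-basis of the image of $T\wr G$. So the Wedderburn embedding has cokernel $\bigoplus_mT/\q^{m+w(m)}$. Its length is $g\delta/2$, in accordance with the colength formula of {\bf\cite[\rm\S2.2]{Ku04}}.
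\end{Remark}
\end{footnotesize}\end{quote}

\subsection{The first cohomology group}

\begin{Definition}\upshape
The {\it depth} of $x\in L^\ast$ is $\dep(x):=v(dx)-v(x)$. For $j\in[0,n-1]$, let
\[
r_j\;=\;r_j(L)\;:=\;\max\{\dep(x)\;|\;v(x)=p^j\}\;.
\]
By (\ref{LemNewton}, \ref{LemExpand}), this maximum exists and is at most $w_j$.
\end{Definition}

\begin{Lemma}\label{LemDepth}
If $g\nmid m$, then the maximal depth of an element of valuation $m$ is $r_{v_p(m)}$. Moreover, $r_0\le\dots\le r_{n-1}$.

\upshape
The elements of depth at least $r$ form a subgroup of $L^\ast$ that contains $K^\ast$. So their valuations form a group $p^j\Z$ with $j\le n$.
\end{Lemma}

\begin{Lemma}\label{LemIndep}
Suppose given $\tau_j\in L$ with leading term $t^{p^j}$ and depth $w_j$, for all $j\in[0,n-1]$. Write the leading term of $d\tau_j$ as $t^{p^j+w_j}\theta_j$. Then the $\theta_j$ are linearly independent elements of $\Hom(G,k)$.

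\upshape
The leading term of a cocycle is a cocycle, so $\theta_j$ is a homomorphism. By (\ref{LemExpand}), it is a linear combination of the reductions of $\phi_1,\dots,\phi_{p^j}$, in which the last coefficient is nonzero.
\end{Lemma}

\begin{Theorem}\label{ThOne}
For all $a\in\Z$, we have
\[
H^1(G,\q^a)\;\cong\;\bigoplus_{m\in[1,g-1]}S_a(m,\,m+r_{v_p(m)})\;.
\]
Moreover, $b_j\le r_j\le w_j$. We have $r_j=w_j$ for all $j$ if and only if $G$ is elementary abelian.

\upshape
For $m\in[1,g-1]$, choose $y_m$ of valuation $m$ and depth $r_{v_p(m)}$. Together with $1$, these form an orthogonal basis of $L$. Since $H^1(G,L)=0$, the $dy_m$ form a basis of the space of $1$-cocycles.

We claim that the $dy_m$ are orthogonal. Otherwise, there is a nonempty sum $y=\sum\kappa_my_m$ in which all $d(\kappa_my_m)$ have the same finite valuation $s$, whereas $v(dy)>s$. Let $\kappa_my_m$ be the summand of least valuation. Then $v(y)=v(\kappa_my_m)$ and $\dep(y)>r_{v_p(m)}$, contradicting (\ref{LemDepth}). The claim gives the formula for $H^1$.

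Let $R$ be a set of representatives of $G/H_j$, and let $x:=\prod_{\rho\in R}\rho t$. For $\sigma\in G$, the quotient $\sigma x/x$ is a product of conjugates of elements $ht/t$ with $h\in H_j$. So $\dep(x)\ge b_j$, and $r_j\ge b_j$.

If $r_j=w_j$ for all $j$, then $\Hom(G,k)$ has dimension $n$ by (\ref{LemIndep}), and $G$ is elementary abelian. Conversely, let $G$ be elementary abelian, and let $N_j:=\langle\sigma_0,\dots,\sigma_{j-1}\rangle$. The upper ramification group $G^u$ is generated by the $\sigma_l$ with $u_l\ge u$. The upper numbering passes to quotients, so the least upper number of $G/N_j$ is $u_j$. This is also its least lower number. Hence a uniformizer of $L^{N_j}$ has valuation $p^j$ and depth $p^ju_j$.
\end{Theorem}

\begin{Corollary}[Sen {\bf\cite{Sen69}}]\label{CorSen}
If $G$ is cyclic, then $r_j=b_j$ for all $j$. So $H^i(G,\q^a)$ is given by (\ref{ThOne}) for odd $i$, and it is $S_a(-w(g-1),0)$ for even $i\ge2$.

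\upshape
The even degrees follow from periodicity and $\Tr(\q^a)=\pi^{\lfloor(a+\delta)/g\rfloor}S$. Since $\q^a$ contains a free $SG$-module of finite colength, $H^1$ and $H^2$ have the same length. Summing over $a\in[1,g]$, we obtain $\sum_mr_{v_p(m)}=w(g-1)=\sum_mb_{v_p(m)}$. But $r_j\ge b_j$.
\end{Corollary}

\section{Elementary abelian}

\subsection{The formula}

\begin{Theorem}\label{ThEA}
If $G$ is elementary abelian, then $H^i(G,\q^a)$ is isomorphic to the module $(\ast)$ for all $i\ge1$ and $a\in\Z$.

\upshape
By (\ref{ThOne}), there are elements $\tau_j$ as in (\ref{LemIndep}). The resulting $\theta_j$ form a basis of $\Hom(G,k)$. For odd $p$, the ring $H^\ast(G,k)$ is the tensor product of the exterior algebra on such a basis and the polynomial algebra on its Bocksteins. For $p=2$, it is the polynomial algebra on such a basis. In both cases, $(\theta_j)_j$ is a free system.

By (\ref{PropModel}), we obtain $H^i(G,\q^a)\cong H^i(F^aD)$. The $u_j$ are integers, since the proof of (\ref{ThOne}) exhibits them as lower numbers. Now apply (\ref{LemD}).
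\end{Theorem}

\subsection{Conclusions}

\begin{Corollary}\label{CorBetti}
Let $G$ be any $p$-group, and let $\nu_i$ be the minimal number of generators of $H^i(G,\q^{-a-\delta})$. The $i$th term of a minimal free resolution of $\q^a$ over $SG$ has rank $\nu_i+\nu_{i+1}$. In particular, if $G$ is elementary abelian, these ranks are determined by the ramification numbers via $(\ast)$.

\upshape
The trace form identifies $N:=\Hom_S(\q^a,S)$ with $\q^{-a-\delta}$. The rank in question is the dimension of $\Ext^i_{SG}(\q^a,k)=H^i(G,N/\pi N)$. Use the long exact sequence for multiplication by $\pi$ on $N$.
\end{Corollary}

\begin{Corollary}\label{CorDef}
Let $K=k((\pi))$. Then $H^i(G,\Der_kT)\cong H^i(G,\q^\delta)$. So if $G$ is elementary abelian, the tangent space and the obstruction space for deformations of the action are given by $(\ast)$, with $a=\delta$ and $i=1,2$.

\upshape
The derivation $\partial/\partial\pi$ of $L$ is $G$-invariant, and $\partial/\partial t=(d\pi/dt)\,\partial/\partial\pi$ with $v(d\pi/dt)=\delta$.
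\end{Corollary}

\begin{quote}\begin{footnotesize}
\begin{Remark}[tame part]\label{RemTame}\upshape
Let $L/K_0$ be totally ramified with group $G\rtimes Z$, where $G$ is elementary abelian, $K=L^G$, and $z:=|Z|$ is prime to $p$. Give $e(m,\epsilon,c)\in D_j$ the {\it weight} $(m+pc)p^j$, and add weights in tensor products. The differential preserves weights, so each bar in the proof of (\ref{LemD}) has a weight $\omega$. Shift this bar by a multiple $sg$ such that $z$ divides $\omega+sg$. Then $H^i(G\rtimes Z,\q^a)$ is the direct sum, over the shifted bars of degree $i$, of the modules $S_a(\cdot,\cdot)$ formed for $K_0$ and with modulus $zg$.

In fact, let $\chi:Z\to K_0^\ast$ lift the character by which $Z$ acts on $\q/\q^2$. Projecting $\tau_j$ to the eigenspace of $\chi^{p^j}$ preserves its leading term and does not lower its depth. Likewise, $\pi$ may be taken in the eigenspace of $\chi^g$. Then the map $D\to C^\ast(G,L)$ is $Z$-equivariant if $Z$ acts by $\chi^\omega$ on basis vectors of weight $\omega$. Now take invariants.
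\end{Remark}

\begin{Example}\upshape
Let $L/K=\Q_2(\zeta_8)/\Q_2$, so $(w_0,w_1)=(1,4)$. Formula $(\ast)$ gives $H^1(G,T)\cong(\Z/2)^2$ and $H^2(G,T)\cong(\Z/2)^3$. This agrees with the decomposition of $\Z_2[\zeta_8]$ into the trivial module, a sign module, and a module induced from a sign module.
\end{Example}

\begin{Example}\upshape
Let all ramification numbers be $1$, so $w_j=p^j$. No bar in $(\ast)$ covers an integer $a\equiv1\bmod g$, so $\q$ is cohomologically trivial, cf.\ {\bf\cite{Koe04}}. For $a=\delta\equiv-2$ and $n\ge2$, we find that $H^1$ has length $n$ if $p>3$, and length $n-1$ if $p\le3$, cf.\ {\bf\cite{CK03}}.
\end{Example}
\end{footnotesize}\end{quote}

\section{Inseparable}

\subsection{The degenerate complex}

Let $G$ be any $p$-group. Let $\bar A$ be the Amitsur complex of $k((t))$ over $k((t^g))$. Write $t_l:=t_{(l)}$, and let
\[
\xi_{j,l}\;:=\;(t_l/t_0-1)^{p^j}\,t_0^{-w_j}\;\in\;\bar A^i\qquad(j\in[0,n-1],\;l\in[0,i])\;.
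\]
The monomials in the $\xi_{j,l}$ with $l\ge1$ and all exponents less than $p$ form a basis of $\bar A^i$ over $k((t_0))$. Define the valuation of an element to be the least valuation of its coefficients in this basis. Let $\bar D$ be the complex (\ref{DefD}) over the field $k((t^g))$, formed with the numbers $w_j$ of $L/K$.

\begin{Lemma}\label{LemInsep}
We have $H^\ast(F^a\bar A)\cong H^\ast(F^a\bar D)$ for all $a$.

\upshape
We have $\xi_{j,l}^p=t_0^{\,b_{j+1}-b_j}\xi_{j+1,l}$ for $j<n-1$, and $\xi_{n-1,l}^p=0$. So the norm is submultiplicative, and $\gr\bar A^i=k[t^{\pm1}]\otimes k[\G^i]$. Here $\G\subseteq\mathbf G_a^n$ is defined by $\xi_j^p=\xi_{j+1}$ if $j<n-1$ and $b_{j+1}=b_j$, and by $\xi_j^p=0$ otherwise.

The element $t_l/t_0=1+t_0^{w_0}\xi_{0,l}$ is congruent to $1$ modulo $F^1$, and
\[
(t_{l'}/t_l-1)^{p^j}\,t_l^{-w_j}\;=\;(t_l/t_0)^{-p^j-w_j}\,(\xi_{j,l'}-\xi_{j,l})\;.
\]
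So the cosimplicial operators do not decrease valuations, and on $\gr\bar A$ they induce those of $C^\ast(\G,k)$, written in homogeneous coordinates. Thus the norm is of type $\G$.

The group scheme $\G$ is a product of Frobenius kernels of $\mathbf G_a$. For the $r$th Frobenius kernel, with coordinate $\xi$, the characters $\xi,\xi^p,\dots,\xi^{p^{r-1}}$ form a free system {\bf\cite[\rm I.4.27]{Ja03}}. By the K\"unneth formula, $(\xi_j)_j$ is a free system for $\G$. Since $d(t^{p^j})=t_0^{p^j+w_j}\xi_{j,1}$, we may apply (\ref{PropModel}) with $\tau_j=t^{p^j}$.
\end{Lemma}

\subsection{The bound}

\begin{Theorem}\label{ThBound}
For every $p$-group $G$, every $i\ge1$ and every $a\in\Z$, we have
\[
l\big(H^i(G,\q^a)\big)\;\le\;l\big(H^i(F^aD)\big)\;.
\]
If $G$ is abelian, the right hand side is the length of $(\ast)$. In general,
\[
\frac1g\sum_{a\in[1,g]}l\big(H^i(G,\q^a)\big)\;\le\;\frac{p-1}{p}\sum_{j}\binom{i+n-j-2}{i-1}\,u_j\;.
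\]
Equality holds for all $i$ if $G$ is elementary abelian. Otherwise the inequality is strict for $i=1$.

\upshape
Besides the norm $v$, the space $A^i=C^i(G,L)=L^{\otimes(i+1)}$ carries the tensor product norm $v'$, which also makes $A$ a normed complex. Its associated graded complex $\gr'A$ is the Amitsur complex of $k[t^{\pm1}]$ over $k[t^{\pm g}]$.

By (\ref{LemNewton}), the elements
\[
\prod_{l\in[1,i]}t_{(0)}^{-m_l-w(m_l)}P_{m_l}(t_{(l)})\;,\qquad m_l\in[0,g-1],
\]
form a $T$-basis of $C^i(G,T)$. Here $T$ and the coefficients of $P_m$ are placed in position $0$. The leading terms of these elements with respect to $v'$ are
\[
\prod_{l\in[1,i]}(t_l/t_0-1)^{m_l}\,t_0^{-w(m_l)}\;.
\]
Since $w(m)=\sum_jm_jw_j$, these are exactly the basic monomials in the $\xi_{j,l}$. They form a basis of $\gr'A^i$ over $k[t_0^{\pm1}]$. Hence $\gr'C^i(G,\q^a)$ is their span over $t_0^ak[t_0]$. In other words,
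\[
k[[t^g]]\otimes_{k[t^g]}\gr'C^\ast(G,\q^a)\;=\;F^a\bar A\;.
\]
A finitely generated graded $k[t^g]$-module has the same length as its completion. So by (\ref{LemInsep}), the module $H^i(\gr'C^\ast(G,\q^a))$ has the same length as $H^i(F^a\bar D)$, and thus as $H^i(F^aD)$.

Let $Z^i$ and $B^i$ be the cocycles and the coboundaries in $C^i(G,\q^a)$, filtered by $v'$. Then $\gr'Z^i$ consists of cocycles of $\gr'C^\ast(G,\q^a)$, and $\gr'B^i$ contains its coboundaries. Since $Z^i/B^i$ has finite length, the induced filtration on it is finite. So $l(Z^i/B^i)=\dim_k(\gr'Z^i/\gr'B^i)$, and the first inequality follows.

The next two assertions follow from (\ref{LemD}) and the theorem of Hasse-Arf. The case of equality follows from (\ref{ThEA}) and (\ref{ThOne}).
\end{Theorem}

\section{Undetermined}

In this section, $k$ is algebraically closed and $K=k((\pi))$.

\subsection{A deep central step}

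\begin{Notation}\label{NotLambda}\upshape
Let $M/K$ be a Galois extension with group $E$ of order $p^d>1$, with normalized valuation $v_M$ and maximal ideal $\q_M$. Given $\alpha\in H^2(E,k)$, let $\lambda(\alpha)$ be the least $\lambda\ge0$ such that $\alpha$ maps to zero in $H^2(E,\q_M^{-\lambda})$. It exists since $H^2(E,M)=0$. It is unchanged by nonzero scalars. We have $\lambda(\alpha+\alpha')\le\max(\lambda(\alpha),\lambda(\alpha'))$, with equality if the two values differ.

Let $\tilde G$ be a central extension of $E$ by an elementary abelian group $C$ of order $q>1$. Let $\eta:C\to k$ be an injective homomorphism, and let $\alpha\in H^2(E,k)$ be the image under $\eta$ of the class of $\tilde G$. By the inflation-restriction sequence, $\lambda(\alpha)$ is the least $\lambda\ge0$ such that $\eta$ extends to a cocycle $\tilde G\to\q_M^{-\lambda}$.
\end{Notation}

\begin{Proposition}\label{PropDeep}
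For every sufficiently large integer $U$ prime to $p$, there is a Galois extension $L/K$ with group $\tilde G$ and with $L^C=M$ such that the following hold.
\begin{itemize}
\item[\rm(i)] The upper ramification group $\tilde G^u$ is the preimage of $E^u$ for $u\le U$, and it is trivial for $u>U$.
\item[\rm(ii)] We have $r_j(L)=r_j(M)$ for $j<d$.
\item[\rm(iii)] We have $r_d(L)=p^dU-\lambda(\alpha)$.
\end{itemize}

\upshape
Let $\gamma:C\to k$ be defined by $\gamma^q=\eta$. Extend $\gamma$ to a cocycle $c:\tilde G\to M$. The polynomial $\wp(Y):=\prod_{z\in C}(Y-\gamma(z))$ is additive. So $\wp\circ c$ is a cocycle that vanishes on $C$, and $\wp\circ c=df$ for some $f\in M$. Let
\[
L:=M[y]/(\wp(y)-f-\pi^{-U})\;,\qquad\sigma y:=y+c(\sigma)\quad(\sigma\in\tilde G)\;.
\]

Ad (i). This Galois algebra belongs to a homomorphism $\varphi'\varphi''$ from the absolute Galois group of $K$ to $\tilde G$. Here $\varphi'$ belongs to the equation $\wp(y)=f$ and is independent of $U$. The map $\varphi''$ takes values in $C$ and belongs to $\wp(y)=\pi^{-U}$, which defines an extension with the single ramification number $U$. For large $U$, the map $\varphi'$ is trivial on the $U$th upper ramification group, which $\varphi''$ maps onto $C$. So $L$ is a field, and (i) holds. Moreover, $v(y)=-p^dU$, and the depth $b_d$ of the nontrivial elements of $C$ tends to infinity with $U$.

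Ad (ii). Let $N:L\to M$ be the norm. It is equivariant, and $v_M(Nx)=v(x)$. We have $Nx\in x^q(1+\q^{b_d})$, and $x\mapsto x^q$ is additive. So for $h:=\lfloor b_d/q\rfloor$ and any $a$, the norm induces an additive, equivariant and valuation preserving map
\[
\q^a/\q^{a+h}\;\to\;\q_M^a/\q_M^{a+h}\;.
\]
It is bijective, since $k$ is perfect. Hence $\min(r_j(L),h)=\min(r_j(M),h)$ for $j<d$, and $h$ tends to infinity with $U$.

Ad (iii). Write $\lambda:=\lambda(\alpha)$. Call an element or a cochain {\it bounded} if its valuation has a lower bound independent of $U$. Write $\equiv$ if a difference has a valuation with a lower bound that tends to infinity with $U$. On bounded elements, $N$ is additive up to $\equiv$. Note that $N\circ c=c^q$ is a cocycle that extends $\eta$.

Let $c':\tilde G\to\q_M^{-\lambda}$ be a cocycle that extends $\eta$. Then $c^q-c'=dx_1$ with $x_1\in M$. Choose a bounded $x'\in L$ with $Nx'\equiv x_1$. Then
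\[
N\circ d(y-x')\;\equiv\;c^q-dx_1\;=\;c'\;.
\]
So for large $U$, the element $y-x'$ has valuation $-p^dU$ and depth at least $p^dU-\lambda$. By (\ref{LemDepth}), we obtain $r_d\ge p^dU-\lambda$.

Assume that $r_d>p^dU-\lambda$. Then there is $x\in L$ with $v(x)=v(y)$ and $v(dx)>-\lambda$. The $y^s$ with $s\in[0,q-1]$, together with the $t^m$ with $m\in[1,p^dq]$ and $p^d\nmid m$, form an orthogonal basis of $L$. So $x=P(y)+x'$, where $P\in K[Y]$ has degree less than $q$, and where $x'=0$ or $p^d\nmid v(x')$.

The linear term of $P(y)$ has valuation $v(y)$, and its other terms have greater valuation. Therefore $\varepsilon:=P'(y)$ is a unit, and the $s$th divided derivative of $P$ at $y$ has valuation at least $(s-1)p^dU$. Taylor expansion gives $d(P(y))\equiv\varepsilon c$ and $d\varepsilon\equiv0$.

It follows that $dx'$ is bounded. If $x'\ne0$, its depth is at most $r_{d-1}(M)$, by (\ref{LemDepth}) and (ii). So $x'$ is bounded, and
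\[
c+d(x'/\varepsilon)\;\equiv\;dx/\varepsilon\;.
\]
Apply $N$. For large $U$, we find that $c^q+d\big(N(x'/\varepsilon)\big)$ takes values in $\q_M^{1-\lambda}$. But this is a cocycle that extends $\eta$. If $\lambda>0$, this contradicts the minimality of $\lambda$. If $\lambda=0$, it contradicts $\eta\ne0$.
\end{Proposition}

\subsection{Pole orders}

\begin{Lemma}\label{LemSub}
Let $F\le E$ and $\alpha\in H^2(E,k)$.
\begin{itemize}
\item[\rm(i)] If $\res_F\alpha=0$, and if $\xi\in M^F$ has trace $1$ over $K$, then $\lambda(\alpha)\le-v_M(\xi)$.
\item[\rm(ii)] If $\res_F\alpha\ne0$, and if all elements of $F$ have depth at least $b$, then $\lambda(\alpha)\ge b$.
\end{itemize}

\upshape
Ad (i). With coefficients in $\q_M^{v_M(\xi)}$, the image of $\alpha$ is $\cor(\xi)\cup\alpha=\cor(\xi\cup\res_F\alpha)=0$.

Ad (ii). If $0\le\lambda<b$, then $F$ acts trivially on the $k$-vector space $\q_M^{-\lambda}/\q_M$. So $k$ is a direct summand of this $F$-module, and $\res_F\alpha$ has nonzero image in its cohomology.
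\end{Lemma}

\begin{Notation}\upshape
Let $u\ge1$ be prime to $p$, let $\omega\in k\setminus\F_p$, and let $\nu\in K$, with $\nu=0$ if $p=2$. Let $M:=K(y_0,y_1)$, where
\[
y_1^p-y_1=\pi^{-u}\;,\qquad y_0^p-y_0=\omega^p\pi^{-u}+\nu^p\pi^{-(p-1)u}\;.
\]
Normalize the valuation by $v_M(\pi)=p^2$, so that $v_M(y_1)=-pu$. We require that
\[
u'\;:=\;-v_M(\nu y_1^{p-1})\;<\;pu\;.
\]
Let $\chi_l:=dy_l\in\Hom(E,\F_p)$.
\end{Notation}

\begin{Lemma}\label{LemRankTwo}
The group $E$ of $M/K$ is $C_p\times C_p$, and both ramification numbers equal $u$. Moreover, the following hold.
\begin{itemize}
\item[\rm(i)] We have $\lambda(\beta\chi_1)=p(p-1)u$.
\item[\rm(ii)] If $p$ is odd, then $\lambda(\chi_0\cup\chi_1)=\max(u,u')$.
\item[\rm(iii)] Let $\nu=0$ and $\theta:=\chi_0-\omega\chi_1$. Then $\lambda(\beta\theta)\le(p-1)u$, and $\lambda(\theta\cup\chi)\le u$ for all $\chi\in\Hom(E,k)$.
\end{itemize}

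\upshape
Let $Y:=y_0-\omega y_1-\nu y_1^{p-1}$. Then
\[
Y^p-Y\;=\;(\omega-\omega^p)y_1+\nu y_1^{p-1}-\nu^p\big((\pi^{-u}+y_1)^{p-1}-\pi^{-(p-1)u}\big)\;.
\]
Since $u'<pu$, the first summand has strictly least valuation. So $v_M(Y)=-u$, and $M/K(y_1)$ has degree $p$ and ramification number $u$. The same is true of $K(y_1)/K$. Hence both numbers of $M/K$ equal $u$. Let $\sigma_0,\sigma_1$ be the basis of $E$ dual to $\chi_0,\chi_1$.

Ad (i, ii). Up to sign, $\beta\chi_1$ is the class of $\tilde G=C_p\times C_{p^2}$, and $\chi_0\cup\chi_1$ is the class of the nonabelian group $\tilde G$ of order $p^3$ and exponent $p$. In both cases, $\sigma_0$ lifts to an element of order $p$. We use the description of $\lambda$ by cocycles $c$ on $\tilde G$ from (\ref{NotLambda}).

The value $c(\sigma_0)$ has trace zero over $K(y_1)$. So $c(\sigma_0)=\sigma_0x-x$, where $x$ is a $K(y_1)$-linear combination of $Y,\dots,Y^{p-1}$. If $x\ne0$, then $p\nmid v_M(x)$, and so $v_M(dx)=v_M(x)+u=v_M(c(\sigma_0))$. Replacing $c$ by $c-dx$, we may therefore assume that $c(\sigma_0)=0$.

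Then $c$ is determined by $c_1:=c(\sigma_1)$. The relations of $\tilde G$ amount to
\[
\big(\sigma_0c_1-c_1,\;\Tr_{\langle\sigma_1\rangle}c_1\big)\;=\;(0,1)\;\text{ in case (i)},\qquad=\;(1,0)\;\text{ in case (ii)}.
\]
The elements of trace zero in $K(y_1)$ form the space $V:=\bigoplus_{s\in[0,p-2]}Ky_1^s$. So the conditions mean $c_1\in-y_1^{p-1}+V$ in case (i), and $c_1\in y_0+V=Y+\nu y_1^{p-1}+V$ in case (ii). The elements $Y,1,y_1,\dots,y_1^{p-1}$ are orthogonal. So the greatest possible valuation of $c_1$ is $-p(p-1)u$ in case (i), and $-\max(u,u')$ in case (ii).

Ad (iii). Here $\theta=dY$. So $\theta\cup\chi=d(Y\cup\chi)$. By $(\ast\ast)$, the class $\beta\theta$ is represented by the coboundary of $\sigma\mapsto\Phi(Y,\theta(\sigma))$.
\end{Lemma}

\subsection{The classification}

\begin{Theorem}\label{ThNot}
Let $G$ be a finite $p$-group that is neither cyclic nor elementary abelian. Then there are two totally ramified extensions of $K=k((\pi))$ with group $G$ and the same ramification numbers for which the modules $H^1(G,\q^a)$ are not isomorphic, for any $a\in\Z$.

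If $G$ maps onto $C_{p^2}\times C_{p^2}$, onto $Q_8$, or onto the nonabelian group of order $p^3$ and exponent $p$, then the two extensions can be chosen to induce the same ramification filtration on $G$.

\upshape
{\it Reduction.} Suppose given a quotient $\tilde G$ of $G$ as in (\ref{NotLambda}), and two choices of the pair $(M,\eta)$, with the same ramification numbers, whose values $\lambda(\alpha)$ differ by at least $2|G|$. Apply (\ref{PropDeep}) to both choices with the same $U$. We obtain two extensions with group $\tilde G$ whose numbers $r_d$ differ by at least $2|G|$.

Now pass from $\tilde G$ to $G$ through central steps of order $p$. At each step, apply (\ref{PropDeep}) to both extensions with a common large value of $U$. This preserves $r_d$. The two resulting extensions with group $G$ have the same ramification numbers. They have the same filtration if the two fields $M$ do.

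By (\ref{ThOne}), the module $H^1(G,\q^a)$ is a sum of $g-1$ cyclic modules, possibly zero, whose lengths differ by less than $1$ from the numbers $r_{v_p(m)}/g$. Arrange both lists in increasing order. Corresponding entries still differ by less than $1$. So the isomorphism type of $H^1(G,\q^a)$ confines $r_d$ to an open interval of length $2g$, and our two modules are not isomorphic.

{\it The three special quotients.} We use (\ref{LemRankTwo}) with $u$ large. In each case, $E$ has the single ramification number $u$.

If $\tilde G$ is nonabelian of order $p^3$ and exponent $p$, take $\alpha=\chi_0\cup\chi_1$. For $\nu=0$, we get $\lambda(\alpha)=u$. Since $v_M(\nu)$ may be any sufficiently large multiple of $p^2$, we can also arrange that $pu-p^2\le u'<pu$. Then $\lambda(\alpha)\ge pu-p^2$.

If $\tilde G=Q_8$, take $\nu=0$ and $\eta$ with values in $\F_2$. Then
\[
\alpha\;=\;\chi_0^2+\chi_0\chi_1+\chi_1^2\;=\;\theta\cup\big(\chi_0+(1+\omega)\chi_1\big)+(\omega^2+\omega+1)\,\beta\chi_1\;.
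\]
So $\lambda(\alpha)\le u$ if $\omega^2+\omega+1=0$, and $\lambda(\alpha)=2u$ otherwise.

If $\tilde G=C_{p^2}\times C_{p^2}$, take $\nu=0$ and $C=\langle\sigma_0^p,\sigma_1^p\rangle$. Let $\eta(\sigma_0^p)=1$ and $\eta(\sigma_1^p)=-\omega'^p$, where $\omega'\in k\setminus\F_p$. Then $\pm\alpha=\beta\theta+(\omega-\omega')^p\beta\chi_1$. So $\lambda(\alpha)\le(p-1)u$ if $\omega'=\omega$, and $\lambda(\alpha)=p(p-1)u$ otherwise.

In all three cases, the difference tends to infinity with $u$.

{\it The general case.} Let $E$ be the Frattini quotient of $G$. It has rank $d\ge2$. Let $\tilde G$ be a quotient of $G$ by a normal subgroup of index $p$ in the Frattini subgroup. Its class $\alpha\in H^2(E,\F_p)$ is nonzero.

Suppose that $E$ has subgroups $F_1$ and $F_2$ of the same order with $\res_{F_1}\alpha=0$ and $\res_{F_2}\alpha\ne0$. They are proper and nontrivial. Fix an elementary abelian extension $M_0/K$ of degree $[E:F_1]$ with the single ramification number $1$. Let $M$ be its compositum with an elementary abelian extension of degree $|F_1|$ with the single ramification number $u>1$. We may identify the Galois group of $M/K$ with $E$ in such a way that $M_0=M^{F_1}$, or in such a way that $M_0=M^{F_2}$. In the first case, $\lambda(\alpha)$ is bounded independently of $u$, by (\ref{LemSub}\,i). In the second case, $\lambda(\alpha)\ge u$, by (\ref{LemSub}\,ii). So the reduction applies for large $u$.

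Suppose that there are no such subgroups. If $p=2$, then $\alpha$ is a nonzero quadratic form, and so it is nonzero on every line. This forces $d=2$ and $\tilde G=Q_8$. If $p$ is odd, then $\alpha$ is the sum of a class $\beta\chi$ and an alternating form. It vanishes on the lines in the kernel of $\chi$, hence on all lines, and so $\chi=0$. A nonzero alternating form in dimension at least $3$ vanishes on some plane but not on all planes. So $d=2$, and $\tilde G$ is nonabelian of order $p^3$ and exponent $p$. Both cases have been treated.
\end{Theorem}

\begin{Theorem}\label{ThIff}
Let $G$ be a nontrivial finite $p$-group. If $G$ is cyclic or elementary abelian, then over every base field, all modules $H^i(G,\q^a)$ are determined by the ramification numbers. For every other $G$, there is a base field over which already $H^1(G,T)$ is not.

\upshape
Combine (\ref{CorSen}), (\ref{ThEA}) and (\ref{ThNot}).
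\end{Theorem}

\begin{Corollary}
Let $G$ be $Q_8$, or the nonabelian group of order $p^3$ and exponent $p$. There are faithful actions of $G$ on $k[[t]]$ with the same ramification filtration whose deformation functors have tangent spaces of different dimensions.

\upshape
The two extensions constructed for $G=\tilde G$ in (\ref{ThNot}) have $r_0=u$ and $r_1=pu$, by (\ref{PropDeep}\,ii) and (\ref{ThOne}). Their numbers $r_2$ differ by at least $2g$. They have the same $\delta$. So the lengths of $H^1(G,\q^\delta)$ differ, and (\ref{CorDef}) applies.
\end{Corollary}

\begin{quote}\begin{footnotesize}
\begin{Remark}\label{RemZero}\upshape
The numbers $r_j$ can be read off from the $G$-ring $T/\q^N$ as soon as $N>g+w_{n-1}$. By {\sc Deligne}'s theory of close local fields {\bf\cite{De84}}, a given Galois extension of $k((\pi))$ has a counterpart over every complete discretely valued field of characteristic $0$ with residue field $k$ and sufficiently large absolute ramification index. This counterpart has the same group, the same ramification filtration and an isomorphic $G$-ring $T/\q^N$. So (\ref{ThNot}) also holds over such fields.
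\end{Remark}

\begin{Question}\upshape
For which $G$ does the ramification filtration, as opposed to the list of ramification numbers, determine $H^\ast(G,\q^a)$? We do not know the answer for $C_{p^2}\times C_p$.
\end{Question}

\begin{Question}\upshape
The map in (\ref{PropModel}) is built from cup products, but we have not determined the ring $H^\ast(G,T)$. For elementary abelian $G$, does this ring depend on more than the ramification numbers? For $G=C_p$, cf.\ {\bf\cite{KW05}}.
\end{Question}
\end{footnotesize}\end{quote}

\begin{footnotesize}
\parskip0ex
\end{footnotesize}
\end{document}
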